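\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\meas}{meas}
\newcommand{\Nv}{N_{\mathrm{ver}}}
\newcommand{\Nh}{N_{\mathrm{hor}}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}
\title{On the error terms in the distribution of zeros of the derivatives of Selberg's zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the 1970s, Berndt counted the zeros of the derivatives of the Riemann zeta function up to height $T$, and Levinson and Montgomery summed their displacements from the critical line. Both formulas have error $O(\log T)$. Jorgenson and Smajlovi\'c, extending work of Luo and Garunk\v{s}tis, studied the same questions for $Z_MH_M$, the product of the Selberg zeta function of a finite volume hyperbolic surface $M$ and the Dirichlet series in its scattering determinant. Their error terms are $o(T)$.

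For every $M$ and every derivative, we reduce the error in the horizontal count from $o(T)$ to $O(\log T)$. If $M$ has cusps, a new term of order $\log^2T$ appears, and the error $O(\log T)$ in our formula cannot be lowered. We obtain the vertical count with error $O(T/\log T)$. At most heights its remainder agrees with the remainder in Weyl's law up to $O(\log T)$. For compact surfaces and for the classical congruence groups, the two remainders agree up to $O(\sqrt{T\log T})$ at every height.
\end{abstract}

\section{Introduction}

\subsection{The Riemann zeta function}

We write $\rho=\beta+i\gamma$ for the zeros of a meromorphic function $f$, always counted with multiplicity, and set
$$
\Nv(T;f)=\sum_{0<\gamma<T}1,\qquad
\Nh(T;f)=\sum_{0<\gamma<T,\ \beta>1/2}(\beta-1/2).
$$
For $k\ge1$, Berndt \cite{Ber70} proved that
\begin{equation}\label{berndt}
\Nv(T;\zeta_{\mathbb Q}^{(k)})=\Nv(T;\zeta_{\mathbb Q})-\frac{T}{2\pi}\log2+O(\log T).
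\end{equation}
Levinson and Montgomery \cite{LM74} showed that the zeros of $\zeta_{\mathbb Q}^{(k)}$ satisfy
\begin{equation}\label{levmont}
2\pi\sum_{0<\gamma<T}(\beta-\tfrac12)=k\int_{4\pi}^T\log\log\frac t{2\pi}\,dt+\left(\tfrac12\log2-k\log\log2\right)T+O(\log T).
\end{equation}
A Selberg zeta function has about $T$ zeros per unit of height, rather than $\log T$. We shall see that much of the precision of \eqref{berndt} and \eqref{levmont} nevertheless survives.

\subsection{Compact Riemann surfaces}

Let $\Gamma$ be a cofinite Fuchsian group, $M=\Gamma\backslash\mathbb H$ and $V=\mathrm{vol}(M)$. Let $Z_M$ be the Selberg zeta function. For compact $M$, Luo \cite{Luo05} proved that
$$
\Nv(T;Z_M')=\frac V{4\pi}T^2+O(T),\qquad \Nh(T;Z_M')=\frac{T\log T}{2\pi}+O(T).
$$
He also studied the zeros to the left of the critical line, a topic continued by Minamide \cite{Min10}. Garunk\v{s}tis \cite{Gar08} found the terms of order $T$ in both formulas, with error $o(T)$. Ge and Suriajaya \cite[Section 4]{GS21} lowered the error in the vertical formula to $O(T/\log T)$. We know of no earlier improvement of $o(T)$ in the horizontal formula.

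\subsection{Riemann surfaces with cusps}

Suppose that $M$ has $n_1$ cusps. For $\Re s>1$ its scattering determinant is
$$
\phi_M(s)=\pi^{n_1/2}\left(\frac{\Gamma(s-1/2)}{\Gamma(s)}\right)^{n_1}\sum_{n\ge1}\frac{d(n)}{\g_n^{2s}},
$$
where the $d(n)$ are real, $d(1)\ne0$, and $0<\g_1<\g_2<\dots$ tends to infinity. We write $\phi_M=K_MH_M$ with
$$
K_M(s)=\pi^{n_1/2}\left(\frac{\Gamma(s-1/2)}{\Gamma(s)}\right)^{n_1}\frac{d(1)}{\g_1^{2s}},
$$
so that $H_M$ is a Dirichlet series with constant term $1$. For compact $M$ we put $n_1=0$ and $\phi_M=H_M=\g_1=d(1)=1$.

Jorgenson and Smajlovi\'c \cite{JS} observed that $Z_MH_M$ is the natural object in this setting, because its non-real zeros all lie in $\Re s\ge1/2$. They gave formulas with error $o(T)$ for both counting functions of its derivatives. The derivative of $Z_M$ itself was later considered by \v{S}im\.{e}nas \cite{Sim21}.

Let $1/4+r_n^2$ be the discrete eigenvalues of the Laplacian, and put
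\begin{align*}
N_M(T)&=\#\{n:0<r_n<T\}-\frac1{4\pi}\int_{-T}^T\frac{\phi_M'}{\phi_M}(\tfrac12+it)\,dt,\\
W_M(T)&=\frac V{4\pi}T^2-\frac{n_1}\pi T\log T+\frac{n_1}\pi(1-\log2)T.
\end{align*}
Weyl's law \cite[p.~466]{Hej83}, \cite{Se90} is the estimate
\begin{equation}\label{weyl}
R_M(T):=N_M(T)-W_M(T)=O(T/\log T).
\end{equation}

\subsection{The main result}

Let $a_MA_M^{-s}$ be the first non-zero term of the Dirichlet series of $(Z_MH_M)'/(Z_MH_M)$, so that $A_M>1$. These are the invariants introduced in \cite{JS}. If $\ell_{M,0}$ is the length of a systole, then $A_M=\min\{e^{\ell_{M,0}},(\g_2/\g_1)^2\}$, unless the leading terms of $Z_M'/Z_M$ and $H_M'/H_M$ cancel. Our definition covers that case too. For $k\ge1$ let
$$
c_{M,k}=\log\frac{V^kA_M^{1/2}\,\g_1}{\pi^{n_1/2}\,|d(1)a_M|\,(\log A_M)^{k-1}}.
$$
Let $\nu_M(T)$ be the number of zeros of $\phi_M$ in the disc $|s-1/2-iT|\le\sqrt{(\log T)/T}$. Throughout, $T$ is large, and implied constants depend only on $M$ and $k$.

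\medskip\noindent\textbf{Main Theorem.} {\itshape Let $\Gamma$ be any cofinite Fuchsian group and let $k\ge1$.

\smallskip
a) The function $(Z_MH_M)^{(k)}$ has only finitely many non-real zeros in $\Re s<1/2$. With finitely many exceptions, its zeros on $\Re s=1/2$ are the zeros of $Z_M$ of multiplicity greater than $k$.

\smallskip
b) We have
$$
\Nv(T;(Z_MH_M)^{(k)})=W_M(T)-\frac T{2\pi}\log(A_M\g_1^2)+O\left(\frac T{\log T}\right).
$$

c) We have
$$
\Nh(T;(Z_MH_M)^{(k)})=\left(k+\frac{n_1}2\right)\frac{T\log T-T}{2\pi}+\frac{c_{M,k}}{2\pi}T-\frac{kn_1}{2\pi V}\log^2T+E_k(T),
$$
where $E_k(T)=O(\log T)$. Moreover,
$$
\frac1T\int_1^TE_k(t)\,dt=-\frac{k\log(2^{n_1}\g_1)}{\pi V}\log T+O(1),
$$
and if $M$ is not compact, then $E_k(T)$ is not $o(\log T)$.

\smallskip
d) Define $\Delta_k$ by
$$
\Nv(T;(Z_MH_M)^{(k)})=N_M(T)-\frac T{2\pi}\log(A_M\g_1^2)+\Delta_k(T).
$$
Then, for all $\lambda>0$,
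\begin{equation}\label{weak}
\meas\{t\in[T,T+1]:|\Delta_k(t)|>\lambda\}\ll\frac{\log T}\lambda,
\end{equation}
and for every large $T$,
\begin{equation}\label{pointwise}
\Delta_k(T)\ll\sqrt{T\log T}+\nu_M(T).
\end{equation}
The term $\nu_M(T)$ may be omitted if $M$ is compact, or if $\Gamma$ is one of the groups $\Gamma_0(N)$, $\Gamma_1(N)$, $\Gamma(N)$.}

\subsection{Remarks on the Main Theorem}

For $k=1$, the first two terms in (c) are those of \cite{JS}. On a non-compact surface, the quantity estimated there as $o(T)$ is therefore asymptotic to $-\frac{n_1}{2\pi V}\log^2T$.

For compact $M$, part (c) is Garunk\v{s}tis's formula with $O(\log T)$ in place of $o(T)$, and part (b) with $k=1$ is the result of \cite{GS21}. Part (d) gives the following analogue of \eqref{berndt}:
$$
\Nv(T;Z_M^{(k)})=\Nv(T;Z_M)-\frac{\ell_{M,0}}{2\pi}T+O(\sqrt{T\log T}).
$$
Subtracting Weyl's law from the formula of \cite{GS21} gives only $O(T/\log T)$ here.

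Our main terms differ in two places from those in the arXiv version of \cite{JS}, which is the version we refer to. First, the vertical formula there lacks the term $-\frac{n_1}\pi(T\log T-T)$. The reason is that the gamma integral in the quantity $I_{121}$ of \cite[Section 5.1]{JS} equals $(2a-1)(T\log T-T)+O(\log T)$, and not $O(\log T)$. This does not affect the horizontal formula. Second, in \cite[Section 8.2]{JS} the expression $\log((k-1)\log A_M)$ should read $(k-1)\log\log A_M$.

\subsection{The method}

The papers \cite{Luo05}, \cite{Gar08} and \cite{JS} apply Littlewood's lemma to the derivative itself, whose logarithm has size $T$ in the critical strip. We apply it to a quotient $\phi_k$ of the values of the derivative at $s$ and at $1-s$. The function $\phi_k$ behaves like a scattering determinant. It has modulus one on the critical line, and further to the right its logarithm has size $\log T$. We can then follow the treatment of the zeros of $\phi_M$ due to Selberg \cite{Se90}; see also \cite[p.~456]{Hej83}.

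The use of the sign of the real part of a logarithmic derivative comes from \cite{LM74} and \cite{Luo05}. Following the argument of that derivative along the critical line is a device found in \cite{Le74}, \cite{Zh01}, \cite{Ge17} and \cite{GS21}. The last two papers show, on the Riemann hypothesis, that a bound for the remainder in the zero count of $\zeta_{\mathbb Q}$ passes to its derivatives with a loss of $O(\sqrt{\log T}\log\log T)$. This is the closest earlier result to (d) that we know. The estimate \eqref{pointwise} bounds the difference of two remainders without assuming a bound for either. It rests on Lemma \ref{recursion}, which we believe to be new.

\subsection{Outline of the paper}

Section 2 collects known results and introduces the functions $\phi_k$. Part (a) is proved in Section 3. After three lemmas in Section 4, we prove (b), (c) and \eqref{weak} in Section 5. The proof of (d) is completed in Section 6. Section 7 contains corollaries and an example, and Section 8 states what remains open.

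\section{Background material}

\subsection{Notation}

We fix $M$ and $k$, drop the subscript from $Z_M$, $H_M$, $K_M$ and $\phi_M$, and write
$$
s=\tfrac12+z,\qquad z=x+it,\qquad s^*=1-\bar s=\tfrac12-x+it.
$$
We put $\psi=\Gamma'/\Gamma$ and
$$
F=ZH,\qquad D_j=F^{(j+1)}/F^{(j)},\qquad G_j=F^{(j)}/F.
$$
Unless stated otherwise, $0\le j\le k$. Since $G_{j+1}=G_j'+D_0G_j$, induction shows that
\begin{equation}\label{bell}
G_j=D_0^{\,j}\left(1+Q_j\left(\frac{D_0'}{D_0^2},\frac{D_0''}{D_0^3},\dots\right)\right),
\end{equation}
where $Q_j$ is a polynomial without constant term.

\subsection{The Selberg zeta function}

We use the following facts from \cite[pp.~498--500]{Hej83} and \cite{Fis87}; see also \cite[Section 2]{JS}. The functions $Z$ and $\phi$ are meromorphic of finite order and real on the real axis, and $\phi(s)\phi(1-s)=1$. The poles of $Z$ are real, and so are its zeros in $x>0$. Its non-real zeros on $x=0$ are the points $1/2\pm ir_n$, with the multiplicities of the eigenvalues. Finally,
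\begin{equation}\label{fe}
F(s)=\eta(s)K(s)^{-1}Z(1-s),
\end{equation}
where
\begin{equation}\label{eta}
\frac{\eta'}\eta(s)=Vz\tan\pi z-\mathcal E(z)+2n_1\log2+n_1\bigl(\psi(1+z)+\psi(1-z)\bigr).
\end{equation}
The elliptic term $\mathcal E(z)$ is a finite linear combination of functions $\cos((2\theta-\pi)z)/\cos\pi z$ with $0<\theta<\pi$.

It follows that $|\phi|=|\eta|=1$ on $x=0$. It also follows that the poles of $F$, and its zeros in $x<0$, are real.

We need the inequality $\g_1\ge1$. The number $\g_1$ is a product of $n_1$ lower left entries $c>0$ of matrices in the sets $\sigma_{\mathfrak a}^{-1}\Gamma\sigma_{\mathfrak b}$, where $\sigma_{\mathfrak a}$, $\sigma_{\mathfrak b}$ are scaling matrices of cusps \cite[Theorem 3.4]{Iw02}. Conjugating the unit translation by such a matrix gives an element of $\sigma_{\mathfrak a}^{-1}\Gamma\sigma_{\mathfrak a}$ with lower left entry $-c^2$. Hence $c\ge1$ by Shimizu's lemma.

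\subsection{Behavior away from the critical line}

Put $A_0=a_0=1$, and for $j\ge1$ put $A_j=A_M$ and $a_j=a_M(-\log A_M)^{j-1}$. Differentiating the Dirichlet series of $F$, we find a constant $c>0$ such that, uniformly in $t$ as $x\to+\infty$,
\begin{equation}\label{right}
X_j(s):=a_j^{-1}A_j^sF^{(j)}(s)=1+O(e^{-cx}),\qquad Z(s)=1+O(e^{-cx}).
\end{equation}
We fix $b\ge3$ such that $|X_j-1|\le1/2$ and $|Z-1|\le1/2$ for $x\ge b-1$ and $0\le j\le k$.

To the left of the critical line we use \eqref{fe}, \eqref{eta} and the reflection formula for $\psi$. They give
\begin{multline}\label{D0}
D_0(s)=(Vz+\pi n_1)\tan\pi z-\mathcal E(z)+n_1\left(\psi(1-z)+\psi(\tfrac12-z)+\frac1z\right)\\
+2\log(2^{n_1}\g_1)-\frac{Z'}Z(1-s).
\end{multline}
Let $L(t)=2n_1\log(2t)+2\log\g_1$. For bounded $x\le-1$ and $t\to+\infty$, Stirling's formula turns \eqref{D0} into
$$
D_0(s)=-Vt+iVx+L(t)-\frac{Z'}Z(1-s)+O(1/t).
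$$
By Cauchy's estimate, each derivative of $D_0$ is $O(\log t)$ for bounded $x\le-2$. In that range \eqref{bell} gives, for every fixed $j\ge0$,
\begin{equation}\label{left}
G_j(s)=(-Vt)^j\exp\left(-\frac j{Vt}\left(iVx+L(t)-\frac{Z'}Z(1-s)\right)+O\left(\frac{\log^2t}{t^2}\right)\right).
\end{equation}

\subsection{The functions $\phi_j$}

Define
\begin{equation}\label{defphi}
\phi_j(s)=\phi(s)\frac{G_j(s)}{G_j(1-s)}=\frac{K(s)}{\eta(s)K(1-s)}\cdot\frac{F^{(j)}(s)}{F^{(j)}(1-s)},
\end{equation}
the second form being a consequence of \eqref{fe}. Then $\phi_0=\phi$, and $\phi_j$ is meromorphic of finite order. On $x=0$ we have $|\phi_j|=1$, so $\phi_j'/\phi_j$ is real there. The first form in \eqref{defphi} gives
\begin{equation}\label{step}
\phi_{j+1}(s)=\phi_j(s)\,D_j(s)\big/\,\overline{D_j(s^*)}.
\end{equation}
The second form gives, for bounded $x$ and $t\ge2$,
\begin{equation}\label{reflect}
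D_j(s)+\overline{D_j(s^*)}=\frac{\phi_j'}{\phi_j}(s)-Vt+O(\log t).
\end{equation}
Put $\kappa_j=\log(A_j\g_1^2)$ and
$$
\mu_j(t)=\left(j+\frac{n_1}2\right)\log t+\log\frac{V^jA_j^{1/2}\g_1}{\pi^{n_1/2}|d(1)a_j|}-\frac{jL(t)}{Vt}.
$$

\begin{lemma}\label{asymp}
Fix $x\ge b$ and a sufficiently large $\tau$. For $t\ge\tau$ we have
$$
\log|\phi_j(s)|=-\mu_j(t)+O(1),\qquad \arg\phi_j(s)=-\kappa_jt+O(1),
$$
where the argument varies continuously with $t$. Moreover,
$$
\int_\tau^T\log|\phi_j(s)|\,dt=-\kappa_jxT-\int_\tau^T\mu_j(t)\,dt+O(1).
$$
\end{lemma}

\begin{proof}
We can write
$$
\phi_j(s)=\frac{K(s)\,a_jA_j^{-s}}{\overline{G_j(s^*)}}\cdot\frac{X_j(s)}{Z(s)}.
$$
The quotient $\Gamma(s-1/2)/\Gamma(s)$ has bounded argument and modulus $t^{-1/2}(1+O(t^{-2}))$. Together with \eqref{left}, this proves the assertion about the argument and shows that
$$
\log|\phi_j(s)|=-\kappa_jx-\mu_j(t)+\log\left|\frac{X_j}Z(s)\right|-\frac j{Vt}\Re\frac{Z'}Z(s)+O\left(\frac{\log^2t}{t^2}\right).
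$$
The last three terms are bounded, and so are their integrals over $[\tau,T]$. For $\log(X_j/Z)$ this follows from \eqref{right} on moving the segment to $x=+\infty$. For the next term it follows on integrating by parts, since $\log Z$ is bounded on the line.
\end{proof}

\section{Zeros in the half plane $\Re s\le1/2$}

\begin{proposition}\label{far}
All but finitely many zeros of $F^{(j)}$ in $x\le-2$ are real.
\end{proposition}

\begin{proof}
Let $x\le-2$, with $z$ non-real and $|z|$ large. Put
$$
\delta_0=\min\{1,\mathrm{dist}(z,\mathbb Z)\},\qquad \delta_1=\min\{1,\mathrm{dist}(z,\tfrac12+\mathbb Z)\},
$$
so that $|\tan\pi z|\asymp\delta_0/\delta_1$. By \eqref{D0}, and by Cauchy's estimate on a disc of radius $\delta_1/2$,
\begin{equation}\label{crude}
D_0(s)=Vz\tan\pi z+O\left(\frac{\log|z|}{\delta_1}\right),\qquad D_0^{(l)}(s)\ll\frac{|z|}{\delta_1^{l+1}}\quad(1\le l\le k).
\end{equation}
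Suppose that $\delta_0\ge Y|z|^{-1/2}$, where $Y\ge1$. Then $|D_0|\gg|z|\delta_0/\delta_1$, and so
$$
D_0^{(l)}/D_0^{l+1}\ll|z|\,(|z|\delta_0)^{-l-1}\le Y^{-2}.
$$
If $Y$ is a large enough constant, \eqref{bell} shows that $G_j(s)\ne0$, and hence $F^{(j)}(s)\ne0$.

The remaining points have the form $z=-n+w/\sqrt{\pi Vn}$, with $n$ a large integer and $w$ bounded. By \eqref{crude}, $\frac d{dw}\log F(s)\to-w$ locally uniformly as $n\to\infty$. Therefore $F(s)/F(1/2-n)\to e^{-w^2/2}$. The zeros of the $j$th derivative of this limit are those of a Hermite polynomial, so they are real and simple. By Hurwitz's theorem, for large $n$ each zero of $F^{(j)}$ in question is the only zero in a disc centered on the real axis. Since non-real zeros occur in conjugate pairs, it is real.
\end{proof}

Thus all zeros of $F^{(j)}$ of large height satisfy $|x|\le b-1$. Near height $T$ we use the coordinate $\zeta=s-1/2-iT$, and we introduce the multiset
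$$
\mathcal Z_j=\mathcal Z_j(T)=\{\rho-\tfrac12-iT:\ F^{(j)}(\rho)=0,\ |\gamma-T|\le2\}.
$$

\begin{lemma}\label{landau}
For $|\Re\zeta|\le b$ and $|\Im\zeta|\le1$ we have
$$
D_j(s)=\sum_{p\in\mathcal Z_j}\frac1{\zeta-p}+O(T).
$$
\end{lemma}

\begin{proof}
Since $|\eta|=1$ on $x=0$, formulas \eqref{fe} and \eqref{eta} give $\log|F|\ll t$ on any fixed line with $x\le-1$. By the Phragm\'en--Lindel\"of theorem and Cauchy's estimate, $|F^{(j)}|\le e^{O(t)}$ for $t\ge2$ in every fixed vertical strip. Also $|F^{(j)}(1/2+b+iT)|\gg1$. Now apply Jensen's formula and Landau's lemma \cite[\S3.9, Lemma $\alpha$]{Ti86} to the disc $|\zeta-b|\le12b$. There are $O(T)$ zeros in the disc of half this radius, so those with $|\gamma-T|>2$ contribute $O(T)$.
\end{proof}

\begin{proposition}\label{sign}
There are positive constants $\tau$ and $C$ such that the following statements hold for $t\ge\tau$ and $0\le j\le k$.

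a) $F^{(j)}(s)\ne0$ for $x<0$.

b) $\phi_j$ is holomorphic and $|\phi_j(s)|\le e^{Cx}$ for $0\le x\le5b$.

c) $\Re D_j(s)\le-Vt/4$ for $-b\le x\le0$, provided that $F^{(j)}(s)\ne0$.
\end{proposition}

\begin{proof}
Statement (a) holds for $j=0$. Assuming it for $j$, we prove (b) and (c) for $j$, and then (a) for $j+1$ if $j<k$. The constant $\tau$ is increased finitely many times along the way.

By (a) and \eqref{defphi}, $\phi_j$ has no poles with $x>0$ and $t\ge\tau$. It has modulus one on $x=0$, and it is bounded on $x=5b$ by Lemma \ref{asymp}. On the segment $t=\tau$ we have $|\phi_j|\le1+O(x)$. So for some $C$ the function $e^{-Cz}\phi_j$ has modulus at most $1$ on the boundary of the half-strip. It has finite order, so the Phragm\'en--Lindel\"of theorem gives (b).

Differentiating (b) at $x=0$, we obtain
\begin{equation}\label{monotone}
\frac{\phi_j'}{\phi_j}(\tfrac12+it)\le C.
\end{equation}
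Consider the function $u=\Re D_j+Vt/3$, which is harmonic in the half-strip $-b<x<0$, $t>\tau$. On $x=-b$ we have $D_j=G_{j+1}/G_j\sim-Vt$ by \eqref{left}, so $u\le0$. On $x=0$, away from the poles of $D_j$, formulas \eqref{reflect} and \eqref{monotone} give $2\Re D_j\le-Vt+O(\log t)$, so again $u\le0$. At a pole $\rho$ on $x=0$, the polar part is $m/(s-\rho)$ with $m>0$. Its real part is zero on the line and negative to the left, so $\limsup u\le0$ at $\rho$ as well.

By (a) and Lemma \ref{landau}, $u\le O(t)$ throughout the half-strip. The Phragm\'en--Lindel\"of theorem for harmonic functions now shows that $u$ is bounded above. This gives (c) after increasing $\tau$.

Finally, (a) and (c) show that $F^{(j+1)}=D_jF^{(j)}$ does not vanish for $-b\le x<0$. Proposition \ref{far} covers $x<-b$.
\end{proof}

We can now prove part (a) of the Main Theorem. By Propositions \ref{far} and \ref{sign}(a), the non-real zeros of $F^{(k)}$ in $x<0$ lie in a bounded set, so they are finite in number. By Proposition \ref{sign}(c), a zero of $F^{(j+1)}$ with $x=0$ and $t\ge\tau$ is also a zero of $F^{(j)}$. Hence such a zero of $F^{(k)}$ is a zero of $F$, and so of $Z$, of multiplicity greater than $k$. The converse is clear.

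\section{Preliminary lemmas}

We call a height \emph{regular} if it is not the ordinate of a zero of any $F^{(j)}$ with $j\le k$, and we take $\tau$ to be regular. For $t\ge\tau$ and $x>0$, the functions $\phi_j$ and $F^{(j)}$ have the same zeros.

For $y\ge1$ we have $(1-y^{-2})/2\le\log y\le(y-y^{-1})/2$. Since $|\zeta+\bar p|^2-|\zeta-p|^2=4\Re\zeta\,\Re p$, it follows that
\begin{equation}\label{green}
\frac{2\Re\zeta\,\Re p}{|\zeta+\bar p|^2}\le\log\left|\frac{\zeta+\bar p}{\zeta-p}\right|\le\frac{2\Re\zeta\,\Re p}{|\zeta-p|\,|\zeta+\bar p|}\qquad(\Re\zeta\ge0,\ \Re p\ge0).
\end{equation}

\begin{lemma}\label{local}
We have
\begin{equation}\label{mass}
\sum_{p\in\mathcal Z_j}\Re p\ll\log T.
\end{equation}
Furthermore, for $0\le\Re\zeta\le b$ and $|\Im\zeta|\le1$,
\begin{align}
\frac{\phi_j'}{\phi_j}(s)&=\sum_{p\in\mathcal Z_j}\left(\frac1{\zeta-p}-\frac1{\zeta+\bar p}\right)+O(\log T),\label{locder}\\
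-\log|\phi_j(s)|&=\sum_{p\in\mathcal Z_j}\log\left|\frac{\zeta+\bar p}{\zeta-p}\right|+O(\Re\zeta\cdot\log T).\label{loclog}
\end{align}
\end{lemma}

\begin{proof}
Let $\omega$ be the sum in \eqref{mass}, and let $B=\prod_{p\in\mathcal Z_j}(\zeta-p)/(\zeta+\bar p)$. The factors with $\Re p=0$ equal $1$. The function $f=\phi_j/B$ is holomorphic and bounded in the half-strip $0\le x\le5b$, $t\ge\tau$, and $|f|=1$ on $x=0$. On the other two sides $|\zeta-p|\ge4b$, so \eqref{green} gives $-\log|B|\le\omega x/(8b^2)$. By Proposition \ref{sign}(b) and the maximum principle,
$$
v:=\left(C+\frac\omega{8b^2}\right)x-\log|f|\ge0
$$
in the half-strip. At $\zeta=b$ we have $|\zeta+\bar p|^2\le5b^2$, so $-\log|B|\ge2\omega/(5b)$. Lemma \ref{asymp} now gives
$$
0\le v\big|_{\zeta=b}\le\frac\omega{8b}-\frac{2\omega}{5b}+O(\log T).
$$
This proves \eqref{mass}, and also that $v|_{\zeta=b}\ll\log T$.

The function $v$ is non-negative and harmonic in the rectangle $0<\Re\zeta<5b$, $|\Im\zeta|<2$, and it vanishes on the left side. Hence $|\nabla v|\ll v|_{\zeta=b}$ for $0\le\Re\zeta\le b$, $|\Im\zeta|\le1$. Away from the left side, this is Harnack's inequality. Near that side, extend $v$ by odd reflection and use Poisson's formula on a disc of radius $1/2$ centered on the side. This expresses $v$ as an integral over the right semicircle $|\theta|<\pi/2$. The kernel has gradient $O(\cos\theta)$ on the concentric disc of radius $1/4$, and it is $\gg\cos\theta$ at the rightmost point of that disc, where Harnack's inequality applies.

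It follows that $|f'/f|=|\nabla\log|f||\ll\log T$. This is \eqref{locder}, and integration from $x=0$ gives \eqref{loclog}.
\end{proof}

The next lemma says that the zeros which leave the critical line under differentiation reappear in the phase of $\phi_j$.

\begin{lemma}\label{phase}
Let $N_j^0(T)$ be the number of zeros of $F^{(j)}$ with $\beta=1/2$ and $\tau<\gamma<T$. For regular $T$,
$$
N_j^0(T)-\frac1{2\pi}\int_\tau^T\frac{\phi_j'}{\phi_j}(\tfrac12+it)\,dt=N_M(T)+O(1).
$$
\end{lemma}

\begin{proof}
For $j=0$ this is the definition of $N_M$, since the integrand is even. Let $j<k$, and let $q$ be the number of distinct points counted by $N_j^0(T)$. Proposition \ref{sign}(c) gives $N_{j+1}^0(T)=N_j^0(T)-q$. It also allows us to define
$$
\alpha(t)=\arg\bigl(-D_j(\tfrac12+it)\bigr)\in(-\pi/2,\pi/2)
$$
away from these $q$ points. Near each of them $-D_j(1/2+it)\sim im/(t-\gamma)$ with $m>0$, so $\alpha$ jumps from $-\pi/2$ to $\pi/2$. By \eqref{step} we have $\phi_{j+1}/\phi_j=e^{2i\alpha}$ on the line. Hence
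$$
\int_\tau^T\left(\frac{\phi_{j+1}'}{\phi_{j+1}}-\frac{\phi_j'}{\phi_j}\right)(\tfrac12+it)\,dt=2\bigl(\alpha(T)-\alpha(\tau)-\pi q\bigr)=-2\pi q+O(1),
$$
and the lemma follows by induction.
\end{proof}

The last lemma is a case of Kolmogorov's weak type inequality. We include the standard proof.

\begin{lemma}\label{kolmogorov}
For finitely many $x_l>0$ and $\gamma_l\in\mathbb R$, and for $\lambda>0$,
$$
\meas\left\{t\in\mathbb R:\left|\sum_l\arctan\frac{x_l}{t-\gamma_l}\right|>\lambda\right\}\le\frac{2\pi}\lambda\sum_lx_l.
$$
\end{lemma}

\begin{proof}
The function $g(w)=i\sum_l\int_0^{x_l}(w-\gamma_l+iy)^{-1}dy$ has positive real part for $\Im w>0$, and the sum in the statement is $\Im g(t)$. The harmonic function $u=\Re\bigl(g/(g+\lambda)\bigr)$ takes values in $[0,1]$, and $u\ge1/2$ wherever $|g|\ge\lambda$. By Poisson's formula,
$$
\int_{\mathbb R}u(t)\,dt=\pi\lim_{y\to\infty}y\,u(iy)=\frac\pi\lambda\sum_lx_l,
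$$
and the lemma follows.
\end{proof}

\section{Horizontal and vertical distribution of zeros}

The counting functions are continuous from the left, so we may assume that $T$ is regular. For $0\le x\le b$ put
$$
I(x)=\int_\tau^T\log|\phi_j(\tfrac12+x+it)|\,dt,\qquad
\vartheta(x,T)=\int_x^b\Im\frac{\phi_j'}{\phi_j}(\tfrac12+y+iT)\,dy.
$$
The function $I$ is continuous and piecewise $C^1$, and $I(0)=0$. If $1/2+x$ is not the abscissa of a zero of $\phi_j$ with $\tau<\gamma<T$, the argument principle gives
\begin{equation}\label{argprin}
2\pi\,\#\{\rho:\beta>\tfrac12+x,\ \tau<\gamma<T\}=I'(b)-I'(x)-\vartheta(x,T)+\vartheta(x,\tau),
\end{equation}
where $\rho$ runs over the zeros of $F^{(j)}$. Here $\vartheta(x,\tau)=O(1)$, and Lemma \ref{asymp} gives
\begin{equation}\label{Ib}
I'(b)=-\kappa_jT+O(1),\qquad I(b)=-\kappa_jbT-\int_\tau^T\mu_j(t)\,dt+O(1).
\end{equation}
Integrating \eqref{locder}, we obtain
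\begin{equation}\label{theta}
\vartheta(x,T)=\sum_{p\in\mathcal Z_j}\int_{x-\Re p}^{x+\Re p}\frac{\Im p}{y^2+(\Im p)^2}\,dy+O(\log T).
\end{equation}
Indeed, the endpoint $b$ contributes the same sum with $b$ in place of $x$. That sum is $O(\log T)$ by \eqref{mass}, because $b-\Re p\ge1$.

\subsection{Proof of part (c)}

Integrate \eqref{argprin} over $0\le x\le b$. By \eqref{Ib}, the terms containing $\kappa_j$ cancel, and
\begin{equation}\label{hor}
2\pi\Nh(T;F^{(j)})=\int_\tau^T\mu_j(t)\,dt-\int_0^b\vartheta(x,T)\,dx+O(1).
\end{equation}
By Fubini's theorem, the term indexed by $p$ in \eqref{theta} contributes at most $2\pi\Re p$ in absolute value to the last integral. So \eqref{mass} gives
\begin{equation}\label{thetabound}
\int_0^b\vartheta(x,T)\,dx\ll\log T.
\end{equation}
Now take $j=k$. We have
\begin{multline*}
\int_\tau^T\mu_k(t)\,dt=\left(k+\frac{n_1}2\right)(T\log T-T)+c_{M,k}T\\
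-\frac{kn_1}V\log^2T-\frac{2k}V\log(2^{n_1}\g_1)\log T+O(1),
\end{multline*}
and therefore $E_k(T)=O(\log T)$.

To find the mean value, let $J(T)=\int_0^by\log|\phi_k(1/2+y+iT)|\,dy$. This function is continuous and piecewise $C^1$, and at regular heights $J'(T)=-\int_0^b\vartheta(x,T)\,dx$. Thus \eqref{hor} reads
\begin{equation}\label{Ek}
E_k(T)=-\frac{k\log(2^{n_1}\g_1)}{\pi V}\log T+\frac{J'(T)}{2\pi}+O(1).
\end{equation}
For $p\in\mathcal Z_k$ we have
$$
\int_0^by\log\left|\frac{y+\bar p}{y-p}\right|dy\le\int_0^by\log\left|\frac{y+\Re p}{y-\Re p}\right|dy\ll\Re p.
$$
Hence $J(T)\ll\log T$ by \eqref{mass} and \eqref{loclog}, and integrating \eqref{Ek} gives the stated mean value. If $M$ is not compact, then $2^{n_1}\g_1\ge2$, so $E_k(T)$ is not $o(\log T)$.

\subsection{Proof of the estimate \eqref{weak}}

Put $x=0$ and $j=k$ in \eqref{argprin} and \eqref{theta}. The quantity $I'(0)$ is the integral in Lemma \ref{phase}. Adding the zeros on the critical line and using part (a), we obtain, for regular $T$,
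\begin{equation}\label{explicit}
\Delta_k(T)=\frac1\pi\sum_{|\gamma-T|\le2}\arctan\frac{\beta-1/2}{T-\gamma}+O(\log T),
\end{equation}
where the sum is over zeros of $F^{(k)}$.

Apply this at the regular heights $t\in[T,T+1]$. By \eqref{mass}, we may replace the range $|\gamma-t|\le2$ by the fixed range $|\gamma-T|\le3$ at a cost of $O(\log T)$. If $\lambda$ exceeds a large multiple of $\log T$, then \eqref{weak} follows from Lemma \ref{kolmogorov} and \eqref{mass}. For smaller $\lambda$ it is trivial.

\subsection{Proof of part (b)}

The remainder in (b) is $R_{M,k}=R_M+\Delta_k$. Counting functions are non-decreasing and $W_M'(t)\ll t$, so
\begin{equation}\label{onesided}
R_{M,k}(t_1)\le R_{M,k}(t_2)+O\bigl(T(t_2-t_1)\bigr)\qquad(T-1\le t_1\le t_2\le T+1).
\end{equation}
Let $h=\sqrt{(\log T)/T}$. By \eqref{weak}, each of the intervals $[T-h,T]$ and $[T,T+h]$ contains a point where $\Delta_k\ll h^{-1}\log T$. Comparing $T$ with these two points by means of \eqref{onesided}, we get
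\begin{equation}\label{transfer}
|R_{M,k}(T)|\le\sup_{|t-T|\le h}|R_M(t)|+O(\sqrt{T\log T}).
\end{equation}
Part (b) now follows from \eqref{weyl}.

\section{Comparison of the counting functions at every height}

Define
$$
\Sigma_j(T)=\sum_{p\in\mathcal Z_j,\ \Re p>0}\frac{\Re p}{|p|}.
$$
By \eqref{explicit}, we have $\Delta_k(T)\ll\Sigma_k(T)+\log T$ for regular $T$. We decompose $\Sigma_j$ according to scale. For $r>0$ let
$$
P_j(r)=\sum_{p\in\mathcal Z_j}\frac{\Re p}{(r+|p|)^2},\qquad q_j(r)=\#\{p\in\mathcal Z_j:|p|\le r\},
$$
so that $\Sigma_j(T)=\int_0^\infty P_j(r)\,dr$.

We have no useful bound for $q_j(r)$ when $r$ is small, and the next lemma avoids the need for one. The idea is that where the zeros of $F^{(j)}$ are unusually dense, $D_j$ is large. Then \eqref{reflect} forces the quotient in \eqref{step} to have modulus close to $1$, so the zeros of $F^{(j+1)}$ stay close to the critical line.

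\begin{lemma}\label{recursion}
There is a constant $q_*\ge1$ such that, if $j<k$, $0<r\le1/2$ and $q_{j+1}(r)\ge q_*$, then
$$
P_{j+1}(r)\ll P_j(r)+T.
$$
\end{lemma}

\begin{proof}
Let $\zeta$ range over the disc $|\zeta-r|\le r/2$, and let $\Re p\ge0$. Then $\Re\zeta\asymp r$ and $|\zeta+\bar p|\asymp r+|p|$. The average of $1/|\zeta-p|$ over the disc is $O(1/(r+|p|))$. We can therefore fix a point $\zeta$ of the disc, not in $\mathcal Z_j\cup\mathcal Z_{j+1}$, with
$$
\sum_{p\in\mathcal Z_j}\frac{\Re p}{|\zeta-p|\,|\zeta+\bar p|}\ll P_j(r).
$$
Let $s=1/2+iT+\zeta$ and $Y=C_1(P_j(r)+T)$, where $C_1$ is a large constant. By \eqref{reflect} and \eqref{locder},
\begin{equation}\label{one}
\left|D_j(s)+\overline{D_j(s^*)}\right|\le Y.
\end{equation}
By \eqref{loclog} and the two inequalities in \eqref{green},
\begin{equation}\label{two}
-\log|\phi_j(s)|\le rY,\qquad rP_{j+1}(r)\ll-\log|\phi_{j+1}(s)|+rY.
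\end{equation}

Put $\Lambda=|D_j(s^*)|$. Proposition \ref{sign}(c) shows that $\Lambda\gg T$, and that $\Re D_j<0$ in the open disc of radius $r/2$ about $s^*$. Carath\'eodory's inequality then gives $|D_j'(s^*)|\le4\Lambda/r$. Since $D_{j+1}=D_j+D_j'/D_j$, we get
$$
|D_{j+1}(s^*)|\le\Lambda+4/r.
$$
On the other hand, Lemma \ref{landau} gives
$$
-\Re D_{j+1}(s^*)=\sum_{p\in\mathcal Z_{j+1}}\frac{\Re p+\Re\zeta}{|\zeta+\bar p|^2}+O(T),
$$
and this sum is $\gg P_{j+1}(r)+q_{j+1}(r)/r$. As $T\ll\Lambda$, there is a constant $C_2$ such that
$$
P_{j+1}(r)+\frac{q_{j+1}(r)}r\le C_2\left(\Lambda+\frac1r\right).
$$
We take $q_*=C_2+1$. The hypothesis of the lemma then yields
\begin{equation}\label{three}
P_{j+1}(r)+1/r\le C_2\Lambda.
\end{equation}

If $\Lambda\le2Y$, then \eqref{three} proves the lemma. If $\Lambda>2Y$, then $|D_j(s)|\ge\Lambda-Y$ by \eqref{one}. In that case \eqref{step}, \eqref{two} and \eqref{three} give
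$$
-\log|\phi_{j+1}(s)|\le rY+\log\frac\Lambda{\Lambda-Y}\le rY+\frac{2Y}\Lambda\le(1+2C_2)\,rY.
$$
The second inequality in \eqref{two} now gives $P_{j+1}(r)\ll Y$.
\end{proof}

\begin{proposition}\label{sigma}
For $0\le j\le k$ we have $\Sigma_j(T)\ll\sqrt{T\log T}+\nu_M(T)$.
\end{proposition}

\begin{proof}
Let $h=\sqrt{(\log T)/T}$. By \eqref{mass}, the points with $|p|>h$ contribute $O(\sqrt{T\log T})$ to each $\Sigma_j$. This settles the case $j=0$, where at most $\nu_M(T)$ terms remain.

Let $j<k$, and let $r_0\in[0,\infty]$ be the infimum of those $r$ for which $q_{j+1}(r)\ge q_*$. Fewer than $q_*$ points of $\mathcal Z_{j+1}$ satisfy $|p|<r_0$, and they contribute $O(1)$ to $\Sigma_{j+1}$. For $p\ne0$ we have
$$
\frac{\Re p}{|p|}=6\int_{|p|}^{2|p|}\frac{\Re p}{(r+|p|)^2}\,dr.
$$
So the points with $r_0\le|p|\le h$, if there are any, contribute at most
$$
6\int_{r_0}^{2h}P_{j+1}(r)\,dr\ll\int_0^{2h}\bigl(P_j(r)+T\bigr)\,dr\le\Sigma_j(T)+2Th,
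$$
by Lemma \ref{recursion}. Hence $\Sigma_{j+1}(T)\ll\Sigma_j(T)+\sqrt{T\log T}$, and induction completes the proof.
\end{proof}

This proves \eqref{pointwise} for regular $T$. The estimate extends to all large $T$, because $\Delta_k$ is continuous from the left and $\nu_M$ is upper semicontinuous.

If $M$ is compact, then $\nu_M=0$. For $\Gamma_0(N)$, $\Gamma_1(N)$ and $\Gamma(N)$, Huxley \cite{Hu84} showed that $\phi_M$ is a finite product of gamma factors, exponentials and quotients $L(2-2s,\bar\chi)/L(2s,\chi)$ of Dirichlet $L$-functions. Hence $\nu_M(T)\ll\log T$ for these groups. This completes the proof of the Main Theorem.

\section{Corollaries of the Main Theorem}

\subsection{Short intervals}

The corollaries in \cite[Section 6]{JS} now extend to intervals of bounded length.

\begin{corollary}
Uniformly for $0<U\le T$, the zeros of $(Z_MH_M)^{(k)}$ satisfy
$$
\sum_{T\le\gamma<T+U}(\beta-1/2)=\left(k+\frac{n_1}2\right)\frac{U\log T}{2\pi}+O(U+\log T).
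$$
Among the zeros with $T\le\gamma<T+1$, the proportion with $\beta>1/2+\lambda(\log T)/T$ is $O(1/\lambda)$.
\end{corollary}

\begin{proof}
The first assertion follows from (c). The second follows from the case $U=1$, since by (b) the number of these zeros is asymptotic to $VT/(2\pi)$.
\end{proof}

\subsection{The remainder in the vertical count}

Recall that $R_{M,k}=R_M+\Delta_k$ is the remainder in part (b).

\begin{corollary}\label{equiv}
a) For every $M$, every $k\ge1$ and every $\theta>1/2$, we have $R_{M,k}(T)=O(T^\theta)$ if and only if $R_M(T)=O(T^\theta)$.

b) If $M$ is compact, then
$$
\int_T^{T+1}|R_{M,k}(t)-R_M(t)|^2\,dt\ll T^{1/2}\log^{3/2}T.
$$
\end{corollary}

\begin{proof}
One direction of (a) follows from \eqref{transfer}. By \eqref{monotone} with $j=0$, the function $R_M$ also satisfies \eqref{onesided}. Hence \eqref{transfer} holds with $R_M$ and $R_{M,k}$ interchanged, which gives the other direction.

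For (b), multiply \eqref{weak} by $2\lambda$ and integrate in $\lambda$. By \eqref{pointwise}, only the range $\lambda\ll\sqrt{T\log T}$ contributes.
\end{proof}

Selberg found co-compact arithmetic groups for which $\int_T^{2T}R_M(t)^2\,dt\gg T^2/\log^2T$; see \cite[Chapter 2, \S18]{Hej76} and \cite{LS94}. By Corollary \ref{equiv}(b), the same lower bound holds for $R_{M,k}$. For these surfaces the error in the vertical count is not $o(T^{1/2}/\log T)$, although the error in the horizontal count is $O(\log T)$.

\subsection{Comparison with a compact surface}

Jorgenson and Smajlovi\'c noticed that, up to $o(T)$, the horizontal count splits into a compact part and a scattering part. We can now identify the defect in this splitting.

\begin{corollary}
Suppose that $\widetilde M$ is compact, with $\mathrm{vol}(\widetilde M)=V$, $A_{\widetilde M}=A_M$ and $|a_{\widetilde M}|=|a_M|$. Then
$$
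\Nh(T;(Z_MH_M)^{(k)})=\Nh(T;Z_{\widetilde M}^{(k)})+\Nh(T;H_M)-\frac{kn_1}{2\pi V}\log^2T+O(\log T).
$$
\end{corollary}

\begin{proof}
Apply (c) to $M$ and to $\widetilde M$. Since $\Nh(T;H_M)=\Nh(T;F)$, the remaining count is given by \eqref{hor} and \eqref{thetabound} with $j=0$, which recover the formula of \cite[p.~456]{Hej83}.
\end{proof}

\subsection{The modular group}

For $\Gamma=\mathrm{PSL}(2,\mathbb Z)$ we have $V=\pi/3$, $n_1=\g_1=d(1)=1$ and $H_M(s)=\zeta_{\mathbb Q}(2s-1)/\zeta_{\mathbb Q}(2s)$. Since $e^{\ell_{M,0}}>4$, we find $A_M=4$ and $a_M=-\log4$. Part (c) becomes
$$
\Nh(T;(Z_MH_M)')=\frac{3(T\log T-T)}{4\pi}+\frac T{2\pi}\log\frac{\sqrt\pi}{3\log2}-\frac3{2\pi^2}\log^2T+O(\log T).
$$

\section{Concluding remarks}

We have not obtained a power saving in part (b). By Corollary \ref{equiv}(a), that problem is equivalent to a power saving in Weyl's law for $M$.

The sharpness asserted in part (c) comes from the mean value of $E_k$. We do not know the true order of the oscillating term $J'(T)$ in \eqref{Ek}. In particular, we do not know whether $E_k(T)=o(\log T)$ for compact $M$.

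In view of \eqref{berndt} and \eqref{weak}, one may ask whether $\Delta_k(T)=O(\log T)$ at every height. We cannot prove this, nor can we remove $\nu_M(T)$ from \eqref{pointwise} for all non-compact $M$. A zero of $\phi_M$ of order $m$ makes $\Delta_k$ jump by at least $m-2k$. Removing $\nu_M(T)$ would therefore bound the multiplicities of the poles of $\phi_M$ by $O(\sqrt{T\log T})$.

\end{document}
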